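\documentclass{amsart}
\usepackage{amssymb,esint,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bu}{\mathbf u}\newcommand{\bg}{\mathbf g}\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}\newcommand{\bn}{\mathbf n}\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\bK}{\mathbf K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}\newcommand{\cQ}{\mathcal Q}
\newcommand{\st}{\mathfrak s}\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{On the dynamical realization of ultimate heat transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

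\begin{abstract}
We ask whether flows that obey the momentum equation can approach Howard's bound $Nu\lesssim Ra^{1/2}$. The setting is Boussinesq convection at Prandtl number one between flat, isothermal, no-slip plates. The layer may rotate about a horizontal axis, and the bound holds at every rotation rate. For a suitable rate and a wide layer, we construct smooth time-periodic flows with $Nu\geq Ra^{1/2-\varepsilon}$. The heat equation and the boundary conditions hold exactly. The momentum equation holds up to a force smaller than any prescribed power of $Ra^{-1}$. Without rotation the same method gives $Nu\geq Ra^{1/3-\varepsilon}$. The flows consist of a designed mean wind and mean temperature, maintained by short-wave pulses that grow by instability, tilt, and decay. It follows that a large class of auxiliary functionals cannot improve the exponent $1/2$, even without rotation. We do not remove the small force.
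\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem of realizing optimal heat transport}

A fluid layer heated from below carries $Nu$ times as much heat as conduction would. Two predictions compete for the growth of $Nu$ with the Rayleigh number $Ra$. Malkus's marginal stability argument \cite{Malkus} gives the \emph{classical} exponent $1/3$. Kraichnan \cite{Kraichnan} argued that a large-scale wind eventually takes over the stirring of the boundary layers, which gives the \emph{ultimate} exponent $1/2$. The bound $Nu\lesssim Ra^{1/2}$ of Howard \cite{Howard63} and of Doering and Constantin \cite{DC} allows both.

Doering and Tobasco \cite{DT} replaced the momentum equation by the mean energy balance it implies, and designed flows that attain this bound up to logarithms. Kumar \cite{Kumar} removed the logarithms in three dimensions. Section 6 of \cite{DT} poses the resulting alternative: either convection attains the bound, or the momentum equation contains an obstruction that the energy balance misses.

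Such obstructions exist at large Prandtl number \cite{CNO,CM} and in two dimensions with stress-free plates, where the best exponent is now $2/5$ \cite{WD,DJLW}. For no-slip plates at fixed Prandtl number the question is open. Computed steady rolls approach the classical exponent \cite{WGD}, and lower bounds under stochastic forcing are the subject of \cite{FP}. We know of no proof that a Boussinesq flow between flat no-slip plates can exceed the classical exponent, even in the approximate sense used below.

This paper takes up the constructive side of the alternative. We restore the momentum equation, up to an error beyond all orders. We also allow rotation about a horizontal axis, as at the equator of a planet (compare \cite{vH}). The Coriolis force does no work, so Howard's bound is unaffected.

\subsection{Main results and methods}

\subsubsection{Non-dimensionalization}

Take the Prandtl number to be one, use free-fall units, and put $\nu=Ra^{-1/2}$. The velocity $\bu=(u,v,w)$ and temperature $T$ solve
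\begin{equation}\label{eq:B}
\begin{aligned}
\partial_t\bu+\bu\cdot\nabla\bu+f\,\hat j\times\bu+\nabla p&=\nu\Delta\bu+T\hat k+\bg,\qquad \operatorname{div}\bu=0,\\
\partial_tT+\bu\cdot\nabla T&=\nu\Delta T
\end{aligned}
\end{equation}
for $0<z<1$, with periods $l_x,l_y$ in $x,y$, and
\begin{equation}\label{eq:bc}
\bu|_{z=0}=\bu|_{z=1}=0,\qquad T|_{z=0}=1,\qquad T|_{z=1}=0 .
\end{equation}
Here $f\geq0$ is the inverse Rossby number, so the Taylor number is $f^2Ra$. Ordinary Rayleigh--B\'enard convection is the case $f=0$, $\bg=0$.

An \emph{$m$-accurate solution} is a smooth solution of \eqref{eq:B}--\eqref{eq:bc} that is periodic in $x$, $y$ and $t$ and whose force satisfies
\[
\|\bg\|_{C^m}\leq Ra^{-m}.
\]
The norm includes space and time derivatives. The Nusselt number is $Nu=1+\nu^{-1}\langle wT\rangle$, where $\langle\cdot\rangle$ is the space-time average. It equals the mean of $-\partial_zT$ over either plate.

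\subsubsection{Summary of main results}

Our first result is for a layer that does not rotate.

\begin{thm}\label{thm:classical}
Let $0<\varepsilon<1/4$ and $m\in\mathbb N$. For $f=0$, all $Ra\geq Ra_0(\varepsilon,m)$ and all $l_x,l_y\geq1$, there is an $m$-accurate solution with
\[
Nu\geq Ra^{1/3-\varepsilon}.
\]
\end{thm}

The main result is that rotation lets the transport go all the way to the ultimate exponent.

\begin{thm}\label{thm:ultimate}
Let $0<\varepsilon<1/4$ and $m\in\mathbb N$. Suppose that $Ra\geq Ra_0(\varepsilon,m)$ and
\[
Ra^{\varepsilon}\leq f\leq Ra^{1/2-\varepsilon},\qquad l_x\geq1,\qquad l_y\geq Ra^{1/4}.
\]
Then there is an $m$-accurate solution with
\[
f/3\leq Nu\leq f .
\]
\end{thm}

Together with the upper bound of Section \ref{sec:upper}, this determines the exponent of maximal transport.

\begin{cor}\label{cor:exp}
Fix $m\geq1$. Let $Nu_{\max}(Ra)$ be the supremum of $Nu$ over all rotation rates, horizontal periods and $m$-accurate solutions. Then
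\[
\lim_{Ra\to\infty}\frac{\log Nu_{\max}(Ra)}{\log Ra}=\frac12 .
\]
\end{cor}

\begin{rem}
These results fall short of settling the alternative of \cite{DT} for ordinary convection. The force is not zero, and the exponent $1/2$ is reached only with rotation, in a wide layer. We treat only Prandtl number one, and we make no claim about stability or typical flows. Section \ref{sec:impl} explains what does follow for the unforced, non-rotating problem.
\end{rem}

\subsubsection{Outline of the approach}

We prescribe a mean wind with shear $\bs(z)$ and a mean temperature with gradient $-G(z)$. To maintain them, fluctuations must carry definite fluxes of momentum and heat. We supply these fluxes with nearly plane waves that vary in one horizontal direction $\be$.

Let $S$ be the component of the shear perpendicular to $\be$, and let $F=f\,\hat j\cdot\be$. In the absence of diffusion, a wave with vertical phase planes grows at the rate $\sigma$, where
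\begin{equation}\label{eq:sigma}
\sigma^2=G+F(S-F).
\end{equation}
The small component of the shear along $\be$ slowly tilts the wave, until diffusion wins and the wave decays. The resulting \emph{pulse} is exponentially small at both ends of its life. A negligible force can therefore create and remove it, and its peak amplitude is ours to choose.

Without rotation only the term $G$ is available, and it limits us to the classical exponent. With rotation, each pulse can select its own value of $F$ through its direction. Near the plates we take $F\approx S/2$, so that pulses feed on the wind at the rate of the shear itself. In the bulk we take $F<S<0$, so that buoyant pulses drive the wind. The wind thus carries energy from the bulk to the plates, as in Kraichnan's picture.

Several ingredients are borrowed. Sheared plane waves go back to Kelvin; see \cite{CC,LH}. The instability of a shear flow directed along the rotation axis is due to Pedley \cite{Pedley}. Intermittent boundary layers and hierarchies of wavenumbers appear in \cite{Howard66,Busse,DT}. Choosing wave amplitudes to match a prescribed stress is the basic step of convex integration \cite{DLS}. Amplifying a small force through high-frequency instabilities is used in \cite{CMZ}. As we recall it, the forced Navier--Stokes singularity announced by OpenAI in 2026 also obtains a prescribed mean stress from pulses that grow, tilt and decay, and our scheme follows that general idea. No result of these works is used in the construction.

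\subsection{Outline of the paper}

Section \ref{sec:upper} records the upper bound. Section \ref{sec:design} proves that any mean profiles satisfying four explicit conditions are realized by $m$-accurate solutions. Section \ref{sec:classical} applies this without rotation and proves Theorem \ref{thm:classical}. Section \ref{sec:ultimate} proves Theorem \ref{thm:ultimate}. Section \ref{sec:impl} concerns methods for bounding heat transport.

\subsection{Notation}

We write $X\lesssim Y$ if $X\leq CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $\varepsilon$, on the number of derivatives taken and on the number of iterations performed. They do not depend on $Ra$, $f$, the periods, the height or the pulse. Throughout, $Ra$ is large in terms of such constants. We put $X\wedge Y=\min\{X,Y\}$ and
\[
\be(\theta)=(\cos\theta,\sin\theta),\qquad \bn(\theta)=(-\sin\theta,\cos\theta),
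\]
and identify planar vectors with horizontal vectors in $\mathbb R^3$.

\section{\emph{A priori} bounds on transport}\label{sec:upper}

\begin{prop}\label{prop:upper}
For $m,Ra\geq1$, every $m$-accurate solution satisfies $Nu\leq CRa^{1/2}$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
We use \cite[Proposition 2.2]{DT}. It states that a divergence-free flow which does not penetrate the plates has $Nu\leq1+CPe^{2/3}$, where in our units $Pe^2=\nu^{-2}\langle|\nabla\bu|^2\rangle$. The Coriolis force drops out of the energy balance, which reads
\[
\nu\langle|\nabla\bu|^2\rangle=\nu(Nu-1)+\langle\bg\cdot\bu\rangle .
\]
Since $|\bg|\leq\nu^2$, Poincar\'e's inequality gives $Pe^2\leq Ra\,Nu+Pe$. Hence $Nu\lesssim(Ra\,Nu)^{1/3}$.
\end{proof}

Corollary \ref{cor:exp} follows from this and Theorem \ref{thm:ultimate}.

\section{Design of mean profiles and their realization by pulses}\label{sec:design}

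A solution with given periods also has all their integer multiples as periods. We may therefore assume that $1\leq l_x,l_y\leq Ra$, passing to sub-periods if necessary. We also assume that $f\leq Ra$.

\subsection{Admissible designs}

Given $\delta\in[Ra^{-1},1/8]$, put
\[
d=z(1-z),\qquad \xi=(d/\delta-1)_+,\qquad E=\xi e^{-1/\xi},\qquad D=\delta(1+E),
\]
with $E=0$ where $\xi=0$. Thus $D$ is a smoothed distance to the plates, and it is constant in the \emph{sublayers} $\{d\leq\delta\}$. A subscript zero denotes a value in the sublayers. Direct differentiation gives
\begin{equation}\label{eq:D}
\tfrac12\max\{d,\delta\}\leq D\leq\max\{d,\delta\},\qquad |\partial_z^rD|\lesssim D^{1-r},\qquad
|\partial_z^rE|\lesssim \frac{E}{(\xi^2\delta)^{r}}\ \ \text{for }0<\xi\leq1 .
\end{equation}

A \emph{design} consists of $\delta$, a large number $\Lambda$, smooth profiles $\bs:[0,1]\to\mathbb R^2$ and $G:[0,1]\to(0,\infty)$, and two weights $\vartheta\lesssim\rho$. Each weight has the form $cD^{-b}$ with $c\sim1$ and $0\leq b\leq1$. The weight $\rho$ is the local growth rate, $\vartheta$ is the ratio of temperature to velocity fluctuations, and $\Lambda$ is the lifetime of a pulse in units of $1/\rho$. Put
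\[
N=G_0,\qquad \bJ=\nu(\bs-\bs_0,\,N-G)\in\mathbb R^3,\qquad A^2=\frac{\nu N(E\wedge1)}{\vartheta}.
\]
The vector $\bJ$ is the flux of horizontal momentum and heat that the fluctuations must carry, and $A$ is their amplitude. We measure such vectors by $|\mathbf p|_z=|p_1|+|p_2|+|p_3|/\vartheta(z)$.

A \emph{wave} at height $z$ consists of a wavevector $\bK=k\be(\theta)\in\frac{2\pi}{l_x}\mathbb Z\times\frac{2\pi}{l_y}\mathbb Z$ and a tilt $M\in\mathbb R$. Write $\be=\be(\theta)$ and $\bn=\bn(\theta)$, and define
\[
F=f\sin\theta,\qquad H=\bs\cdot\bn-F,\qquad \sigma^2=G+FH,
\]
as in \eqref{eq:sigma}. The wave is \emph{admissible} if
\begin{equation}\label{eq:adm}
|M|\sim1,\quad -M\,\bs\cdot\be\sim\frac{\rho}{\Lambda},\quad |F|+|H|\lesssim\rho,\quad \sigma^2\sim\rho^2,\quad
\nu k^2(1+M^2)^{3/2}=\sigma\big(1+O(\Lambda^{-1})\big).
\end{equation}
The last condition says that growth and diffusion balance at tilt $M$. A \emph{flux point} of the wave is any vector
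\begin{equation}\label{eq:P}
\bP=\beta\be-\frac{H\vartheta}{G}\bn,\qquad
\beta=-\frac{\sigma\vartheta}{G}\frac{M}{\sqrt{1+M^2}}+O(\Lambda^{-1/2}).
\end{equation}
There is no error term in the coefficient of $\bn$. This will matter in Section \ref{sec:ultimate}.

A design is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(D1)] The profiles take the same constant values in both sublayers. Also $\int_0^1\bs\,dz=0$ and $\int_0^1G\,dz=1$.
\item[(D2)] We have $G\sim\rho\vartheta$, $N-G\sim N(E\wedge1)$, $|\partial_z^r\bs|\lesssim\rho D^{-r}$ and $|\partial_z^rG|\lesssim\rho\vartheta D^{-r}$. On $\{\xi\leq1\}$ the pair $(\bs/\rho_0,G/N)$ is a function of $E$ with bounded derivatives of every order.
\item[(D3)] We have $\Lambda\geq Ra^{c}$ for some constant $c>0$, and $\nu+A^2/\rho\lesssim\Lambda^{-40}\rho D^2$.
\item[(D4)] At each height where $\xi\geq1/\Lambda$ there are three admissible waves with the following property. For any choice of their flux points $\bP_1,\bP_2,\bP_3$, the matrix with columns $(\bP_l,1)$ has an inverse of norm $O(\Lambda^2)$. Moreover, the point $\bP_*=\vartheta(J_1,J_2)/J_3$ has barycentric coordinates $\gtrsim1$ in the triangle $\bP_1\bP_2\bP_3$.
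\end{itemize}
By (D2) and \eqref{eq:D}, considering $\xi\leq1$ and $\xi\geq1$ separately,
\begin{equation}\label{eq:J}
J_3\sim\vartheta A^2,\qquad |\partial_z^r\bJ|_z\lesssim A^2\Big(\frac{1+\xi^{-2}}{D}\Big)^r .
\end{equation}

The rest of this section proves the following result.

\begin{prop}\label{prop:real}
Suppose an admissible design is given for each large $Ra$, with uniform constants, and let $m\in\mathbb N$. For all sufficiently large $Ra$ there is an $m$-accurate solution with $|Nu-N|\leq1$. It satisfies $\|\bu\|_{C^r}+\|T\|_{C^r}\lesssim Ra^{C_r}$, with exponents $C_r$ that do not depend on $m$.
\end{prop}

\subsection{The pulse construction}

We first cut the layer into thin slabs. Let $\mathfrak z(z)=\Lambda^{10}\int_{1/2}^zdz'/D$. Choose $\chi\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)^2=1$, and put
\[
\chi_i=\chi(\mathfrak z-i),\qquad I_i=\{|\mathfrak z-i|\leq\tfrac34\},\qquad z_i=\mathfrak z^{-1}(i),\qquad \ell_i=\Lambda^{-10}D(z_i).
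\]
Keep only those $i$ for which $I_i$ meets $\{\xi\geq2/\Lambda\}$. These slabs lie in $\{\xi\geq1/\Lambda\}$, only adjacent slabs meet, and $\sum_i\chi_i^2=1$ on $\{\xi\geq2/\Lambda\}$. A subscript $i$ on a profile or weight denotes its value at $z_i$. On $I_i$ and its neighbours, the functions $D,\rho,\vartheta,A$ agree with their values at $z_i$ up to a factor $1+o(1)$.

Next we schedule the pulses. Let $L_i$ be the power of two in $[\Lambda/\rho_i,2\Lambda/\rho_i)$, and call the intervals $[nL_i,(n+1)L_i]$, $n\in\mathbb Z$, the \emph{cells} of slab $i$. Each cell contains one pulse for each of the three waves given by (D4) at $z_i$. The pulse $\alpha=(i,l,n)$, $l\in\{1,2,3\}$, occupies
\[
R_\alpha=I_i\times\{|t-t_\alpha|\leq c_1\Lambda/\rho_i\},\qquad
t_\alpha=\big(n+0.295+0.01\,l+0.03\,(i\bmod2)\big)L_i .
\]
The small constant $c_1<0.005$ is fixed in Lemma \ref{lem:pulse}.

The rectangles $R_\alpha$ are pairwise disjoint. This is clear for pulses of one slab, and for adjacent slabs with equal cell lengths. Otherwise one of the two lengths is twice the other. Modulo the shorter length $L$, the two slabs then use times in $(0.30L,0.36L)$ and $(0.60L,0.72L)$ respectively.

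The horizontal means of the horizontal velocity and of the temperature will be
\[
(\bU,\bar T)=\Big(\int_0^z\bs\,dz',\ 1-\int_0^zG\,dz'\Big)+Y(z,t),
\]
where $Y$ vanishes outside the slabs. By (D1) they satisfy \eqref{eq:bc}. On $R_\alpha$ we use the variables
\[
\zeta=\frac{z-z_i}{\ell_i},\qquad \tau=\rho_i(t-t_\alpha),\qquad
\varphi=\bK\cdot\Big((x,y)-\int_{t_\alpha}^t\bU\,dt'\Big)+kM(z-z_i),
\]
where $(\bK,M)$ is the wave of the pulse. The phase $\varphi$ is transported exactly by the mean wind, and
\[
\partial_z\varphi=k\widetilde M,\qquad \widetilde M=M-\int_{t_\alpha}^t\partial_z\bU\cdot\be\,dt' .
\]
By (D3) and \eqref{eq:adm},
\begin{equation}\label{eq:small}
\gamma=\frac{\nu k^2}{\rho_i}\sim1,\qquad \eta_1=\frac1{k\ell_i}\lesssim\Lambda^{-10},\qquad \eta_2=\frac{A_i}{\rho_i\ell_i}\lesssim\Lambda^{-10}.
\end{equation}

A \emph{profile} is a smooth function $\bW=(W,V,\Theta)(\zeta,\tau,\varphi)$ that is $2\pi$-periodic with mean zero in $\varphi$ and vanishes outside $\operatorname{supp}\chi_i$. Let $\Pi$ remove the $\varphi$-mean, let $\partial_\varphi^{-1}$ be the mean-zero primitive, and put
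\[
\cD=\widetilde M+\eta_1\partial_\zeta\partial_\varphi^{-1},\qquad \cQ=1+\cD^2,\qquad
\{W,h\}=W\partial_\zeta h-(\partial_\zeta\partial_\varphi^{-1}W)\,\partial_\varphi h .
\]
Given profiles $\bW_\alpha$ supported in the interiors of the $R_\alpha$, define
\begin{equation}\label{eq:ansatz}
\bu=\bU+\sum_\alpha A_i\big(-\cD W\,\be+V\bn+W\hat k\big),\qquad
\widetilde T=\bar T+\sum_\alpha\vartheta_iA_i\Theta .
\end{equation}
The pulse $\alpha$ carries the flux
\[
\Phi_\alpha[\bW]=A_i^2\fint\big(W(-\cD W\,\be+V\bn),\ \vartheta_iW\Theta\big)\,d\varphi\in\mathbb R^3 .
\]

\begin{lem}\label{lem:exact}
Define the residuals $\mathbf r_\alpha=(r_1,r_2,r_3)$ and $\bar{\mathbf r}$ by
\begin{equation}\label{eq:pulse}
\begin{aligned}
r_1&=\partial_\tau\cQ W-\gamma\cQ^2\partial_\varphi^2W-\frac{\vartheta_i\Theta-FV}{\rho_i}-\frac{\partial_z^2\bU\cdot\be}{k\rho_i}\,\partial_\varphi^{-1}W+\eta_2\,\partial_\varphi^{-1}\Pi\{W,\cQ\partial_\varphi W\},\\
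r_2&=\partial_\tau V-\gamma\cQ\partial_\varphi^2V+\frac{\partial_z\bU\cdot\bn-F}{\rho_i}\,W+\eta_2\,\Pi\{W,V\},\\
r_3&=\partial_\tau\Theta-\gamma\cQ\partial_\varphi^2\Theta+\frac{\partial_z\bar T}{\rho_i\vartheta_i}\,W+\eta_2\,\Pi\{W,\Theta\},
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:mean}
\bar{\mathbf r}=\partial_tY+\partial_z\Big(\sum_\alpha\Phi_\alpha-\nu\partial_zY-\bJ\Big).
\end{equation}
Then $(\bu,\widetilde T)$ solves \eqref{eq:B}--\eqref{eq:bc} with the force $(\bar r_1,\bar r_2,0)+\sum_\alpha\rho_iA_i(r_1\hat k+r_2\bn)$ and with the source $\bar r_3+\sum_\alpha\rho_i\vartheta_iA_ir_3$ added to the heat equation.
\end{lem}

\begin{proof}
Distinct pulses do not interact, because their supports are disjoint. The horizontal averages of the horizontal momentum equation and the heat equation give \eqref{eq:mean}, since $\nu(\bs,-G)-\bJ$ is constant. The averaged vertical momentum equation defines the mean pressure.

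On $R_\alpha$ the fields do not vary in the direction $\bn$. On profiles, the physical derivatives act as
\[
\partial_t+\bU\cdot\nabla=\rho_i\partial_\tau,\qquad \be\cdot\nabla=k\partial_\varphi,\qquad \partial_z=k\cD\partial_\varphi,\qquad \Delta=k^2\cQ\partial_\varphi^2 .
\]
The fluctuating flow in the plane of $\be$ and $\hat k$ has streamfunction $\psi=k^{-1}A_i\partial_\varphi^{-1}W$, so it is divergence-free. Its vorticity is $\omega=\Delta\psi=kA_i\cQ\partial_\varphi W$. It advects a profile $h$ by $(A_i/\ell_i)\{W,h\}$, as the terms containing $\widetilde M$ cancel. Since $\hat j=\sin\theta\,\be+\cos\theta\,\bn$, the fluctuating Coriolis term is
\[
FA_i(V\hat k-W\bn)+f\cos\theta\,\nabla\psi .
\]
The fluctuating parts of the $\bn$-momentum equation and of the heat equation now give $r_2$ and $r_3$. The fluctuating part of the in-plane vorticity equation has residual
\[
\rho_i\partial_\tau\omega-A_iW\,\partial_z^2\bU\cdot\be+\frac{A_i}{\ell_i}\Pi\{W,\omega\}-\nu\Delta\omega-kA_i\partial_\varphi(\vartheta_i\Theta-FV)
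=\be\cdot\nabla(\rho_iA_ir_1).
\]
The in-plane momentum residual minus $\rho_iA_ir_1\hat k$ is therefore curl-free, with mean zero in $\varphi$. It is the gradient of $k^{-1}\partial_\varphi^{-1}$ applied to its $\be$-component, and we absorb it in the pressure.
\end{proof}

\subsection{Analysis of a single pulse}

Freeze the coefficients of \eqref{eq:pulse} at $z_i$ and drop the small terms. With $F,H,\sigma$ those of the wave, and with
\[
M^\flat(\tau)=M-\tau\,\frac{\bs_i\cdot\be}{\rho_i},\qquad \varpi=1+(M^\flat)^2,
\]
this gives the linear operator
\[
\cL\bW=\begin{pmatrix}
\partial_\tau(\varpi W)-\gamma\varpi^2\partial_\varphi^2W-(\vartheta_i\Theta-FV)/\rho_i\\
\partial_\tau V-\gamma\varpi\partial_\varphi^2V+(H/\rho_i)W\\
\partial_\tau\Theta-\gamma\varpi\partial_\varphi^2\Theta-G_iW/(\rho_i\vartheta_i)
\end{pmatrix}
\]
on $|\tau|\leq c_1\Lambda$. The variable $\zeta$ enters only as a parameter. Put
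\[
\lambda^+=\frac{\sigma}{\rho_i\sqrt\varpi},\qquad \mu(\tau)=\exp\int_0^\tau(\lambda^+-\gamma\varpi)\,d\tau' .
\]
Let $\|\bW\|_r$ be the supremum of $\mu^{-1}|\partial\bW|$ over all derivatives $\partial$ in $(\zeta,\tau,\varphi)$ of order at most $r$. For a family of profiles we also take the supremum over $\alpha$. Let $\kappa=\kappa(\tau/\Lambda)$ be a fixed cutoff that equals one for $|\tau|\leq c_1\Lambda/2$ and is supported in $|\tau|<c_1\Lambda$.

\begin{lem}\label{lem:pulse}
If $c_1$ is a small enough constant, the following hold.
\begin{itemize}
\item[(a)] $e^{-C\tau^2/\Lambda}\lesssim\mu\lesssim e^{-c\tau^2/\Lambda}$.
\item[(b)] Let $\cL^{-1}\mathbf R$ be the solution of $\cL\bW=\mathbf R$ that vanishes at $\tau=-c_1\Lambda$. For each $r$ there is an $r'$ such that $\|\cL^{-1}\mathbf R\|_r\lesssim\Lambda\|\mathbf R\|_{r'}$.
\item[(c)] There is a real solution $\bW^0=(W^0,V^0,\Theta^0)$ of $\cL\bW^0=0$, independent of $\zeta$ and proportional to $\cos\varphi$, with $\|\bW^0\|_r\lesssim\Lambda^{1/4}$. The mean over its cell of
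\[
\Phi^0_\alpha=A_i^2\kappa^2\fint\big(W^0(-M^\flat W^0\be+V^0\bn),\ \vartheta_iW^0\Theta^0\big)\,d\varphi
\]
equals $A_i^2(\bP_{il},\vartheta_i)$, where $\bP_{il}$ is a flux point of the wave.
\end{itemize}
\end{lem}

\begin{proof}
For small $c_1$, the first two conditions of \eqref{eq:adm} give $|M^\flat|\sim1$ and $\varpi'\sim1/\Lambda$. So $\lambda^+-\gamma\varpi$ has derivative comparable to $-1/\Lambda$. By the last condition of \eqref{eq:adm}, it is $O(1/\Lambda)$ at $\tau=0$. This proves (a).

In the variables $(\varpi W,V,\Theta)$, the $j$th Fourier mode in $\varphi$ evolves by the matrix $\mathsf B(\tau)-\gamma\varpi j^2\,\mathrm{Id}$, where
\[
\mathsf B=\frac1{\rho_i}\begin{pmatrix}0&-F&\vartheta_i\\-H/\varpi&0&0\\G_i/(\vartheta_i\varpi)&0&0\end{pmatrix}.
\]
The entries of $\mathsf B$ are bounded, and its eigenvalues $0,\pm\lambda^+$ are uniformly separated. Hence $\mathsf B$ is diagonalized by a matrix that is bounded, has bounded inverse, and has derivative $O(1/\Lambda)$. The time interval has length $O(\Lambda)$. Gr\"onwall's inequality therefore bounds the propagator from $\tau'$ to $\tau\geq\tau'$ by $C\mu(\tau)/\mu(\tau')$, uniformly in $|j|\geq1$. Apply Duhamel's formula and sum over $j$, using the smoothness of $\mathbf R$ in $\varphi$. Derivatives in $\zeta$ and $\varphi$ commute with $\cL$, and derivatives in $\tau$ are read off from the equation. This proves (b).

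For (c), consider the coefficients of $\cos\varphi$, and put $q=\varpi W$ and $b=(\vartheta_i\Theta-FV)/\rho_i$. Then
\[
q'=b-\gamma\varpi q,\qquad b'=(\lambda^+)^2q-\gamma\varpi b,\qquad
(G_iV+H\vartheta_i\Theta)'=-\gamma\varpi(G_iV+H\vartheta_i\Theta).
\]
Start at $\tau=-c_1\Lambda$ with $q>0$, $b=\lambda^+q$ and $G_iV+H\vartheta_i\Theta=0$. The last relation persists, which gives the exact coefficient of $\bn$ in \eqref{eq:P}. The ratio $b/q$ satisfies
\[
(b/q-\lambda^+)'=-(b/q+\lambda^+)(b/q-\lambda^+)-(\lambda^+)' .
\]
Since $0\leq-(\lambda^+)'\lesssim1/\Lambda$, we have $0\leq b/q-\lambda^+\lesssim1/\Lambda$. Consequently $q$ is comparable to a constant multiple of $\mu$, and
\[
\Theta=\frac{G_i\rho_i}{\vartheta_i\sigma^2}\,b=\frac{G_i\sqrt\varpi}{\vartheta_i\sigma}\,W\big(1+O(\Lambda^{-1})\big).
\]
By (a), $\int\kappa^2\mu^2\,d\tau\sim\Lambda^{1/2}$, and the mean of $|M^\flat-M|$ against the weight $\kappa^2\mu^2$ is $O(\Lambda^{-1/2})$. This gives the formula for $\beta$ in \eqref{eq:P}. The cell has length comparable to $\Lambda$ in the variable $\tau$, so normalizing the heat flux requires $q\sim\Lambda^{1/4}\mu$. The bounds on derivatives follow from the equation.
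\end{proof}

\subsection{Correcting the errors}

A \emph{state} is a triple $\st=(c,\bW',Y)$. It consists of smooth amplitudes $c_\alpha(z)$ on $I_i$, profiles $\bW'_\alpha$, and a smooth mean correction $Y$ that vanishes outside $\bigcup_i\operatorname{supp}\chi_i$. We require invariance under the time shift by $\max_iL_i$, which permutes the pulses. Every step below preserves this invariance.

A state determines the profiles
\[
\bW_\alpha=\chi_ic_\alpha\bW^0_\alpha+\bW'_\alpha .
\]
Write the right side of \eqref{eq:pulse}, evaluated on $\bW_\alpha$, as $\cL\bW_\alpha-\cN_\alpha(\st)$. Define the error flux
\[
\cE(\st)=\sum_\alpha\big(\Phi_\alpha[\kappa\bW_\alpha]-\chi_i^2c_\alpha^2\Phi^0_\alpha\big)-\nu\partial_zY .
\]
The corrected state $\st^+=(c^+,\bW'^+,Y^+)$ is defined by
\begin{align}
\bW_\alpha'^+&=\cL^{-1}\cN_\alpha(\st),\label{eq:it1}\\
A_i^2\sum_{l=1}^3(c^+_{iln})^2(\bP_{il},\vartheta_i)&=\bJ(z)-\fint_{nL_i}^{(n+1)L_i}\cE(\st)\,dt\qquad(z\in I_i,\ \ c^+>0),\label{eq:it2}\\
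Y^+&=-\partial_z\sum_i\chi_i^2\int_0^t\Big(\sum_{l,n}(c^+_{iln})^2\Phi^0_{iln}+\cE(\st)-\bJ\Big)\,dt' .\label{eq:it3}
\end{align}
By \eqref{eq:it2} and Lemma \ref{lem:pulse}(c), the $i$th integral in \eqref{eq:it3} vanishes for all $z\in I_i$ at the ends of every cell of slab $i$. This prevents $Y^+$ from growing in time.

For $h(z,t)\in\mathbb R^3$ put
\[
[h]_r=\sup_i\ \max_{r_1+r_2\leq r}\ \sup_{I_i\times\mathbb R}\ A_i^{-2}\big|(\ell_i\partial_z)^{r_1}(\rho_i^{-1}\partial_t)^{r_2}h\big|_{z_i}.
\]
Define $\|Y\|_r$ in the same way, with $\rho_i\ell_iA_i^{-2}$ in place of $A_i^{-2}$. Let $\|c\|_r$ be the largest $C^r$ norm of the $c_\alpha$ in the variable $\zeta$. Finally, put
\[
\tn{\st}_r=\|c\|_r+\Lambda^4\|\bW'\|_r+\Lambda^{-2}\|Y\|_r .
\]
A state, depending on $Ra$, is \emph{bounded} if $\tn{\st}_r\lesssim1$ for every $r$.

\begin{lem}\label{lem:contract}
If $\st$ is bounded and $Ra$ is large, then $\st^+$ is well defined and bounded. If $\st$ and $\tilde\st$ are bounded, then for each $r$ there is an $r'$ such that
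\[
\tn{\st^+-\tilde\st^+}_r\lesssim\Lambda^{-1}\tn{\st-\tilde\st}_{r'} .
\]
\end{lem}

\begin{proof}
Each estimate below holds for every $r$ and uses only finitely many norms of the input. We omit the index.

For a bounded state, $\|\bW\|\lesssim\Lambda$. The gradients of $Y$, measured in the units $\rho_i$ for the wind and $\rho_i\vartheta_i$ for the temperature, are $O(\eta_2^2\|Y\|)=O(\Lambda^{-18})$. Together with (D2), this shows that
\[
\frac{\partial_z\bU-\bs_i}{\rho_i},\quad \frac{\partial_z\bar T+G_i}{\rho_i\vartheta_i},\quad \frac{\partial_z^2\bU}{k\rho_i}\quad\text{are }O(\Lambda^{-10}),
\qquad \widetilde M-M^\flat=O(\Lambda^{-9}),
\]
along with all their derivatives in $\zeta$ and $\tau$.

Each term of $\cN$ that is linear in $\bW$ contains one of these four quantities or $\eta_1$. Each quadratic term contains $\eta_2$. Since $\mu^2\lesssim\mu$, Lemma \ref{lem:pulse}(b) gives
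\begin{equation}\label{eq:e1}
\|\cN\|\lesssim\Lambda^{-9}\Lambda+\Lambda^{-10}\Lambda^2\lesssim\Lambda^{-8},\qquad \|\bW'^+\|\lesssim\Lambda^{-7}.
\end{equation}

Each term of $\Phi_\alpha[\kappa\bW_\alpha]-\chi_i^2c_\alpha^2\Phi^0_\alpha$ contains $\bW'$ or $\cD-M^\flat$. At most one pulse is active at any point, and adjacent slabs have comparable scales. Also $\nu/(\rho_i\ell_i^2)\lesssim\Lambda^{-20}$. Therefore
\begin{equation}\label{eq:e2}
[\cE]\lesssim\Lambda\cdot\Lambda^{-4}+\Lambda^{-9}\Lambda^2+\Lambda^{-20}\Lambda^2\lesssim\Lambda^{-3}.
\end{equation}

Consider \eqref{eq:it2} as a linear system for the three numbers $(c^+_{iln})^2$. If its right side were $\bJ(z_i)$, the solution would have entries comparable to one, by (D4) and \eqref{eq:J}. By \eqref{eq:J} and \eqref{eq:e2}, the actual right side differs from $\bJ(z_i)$ by $O(\Lambda^{-8}+\Lambda^{-3})$ in the scaled norms. By (D4), the solution then changes by $O(\Lambda^{-1})$. Hence $c^+$ is well defined, $c^+\sim1$ and $\|c^+\|\lesssim1$.

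The integrand in \eqref{eq:it3} is $O(\Lambda^{1/2})$ in the scaled norms. Only one incomplete cell, of length at most $2\Lambda/\rho_i$, contributes to the integral. So $\|Y^+\|\lesssim\Lambda^{3/2}$, and $\st^+$ is bounded.

Now let $\varrho=\tn{\st-\tilde\st}_{r'}$, with $r'$ large. The expressions $\cN$ and $\cE$ are polynomials in $c$, $\bW'$, $Y$ and $\widetilde M$, acted on by derivatives, $\partial_\varphi^{-1}$ and $\varphi$-averages. The tilt $\widetilde M$ is an affine function of $Y$. In the differences, replace one factor at a time. Each replaced factor obeys $\varrho$ times the bound used for it above. So the differences of $\bW'^+$ and of $\cE$ are $O(\Lambda^{-7}\varrho)$ and $O(\Lambda^{-3}\varrho)$.

By \eqref{eq:it2}, and because the square root is taken of numbers comparable to one, the difference of $c^+$ is $O(\Lambda^{-1}\varrho)$. By \eqref{eq:it3}, the difference of $Y^+$ is
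\[
O\big(\Lambda(\Lambda^{1/2}\Lambda^{-1}+\Lambda^{-3})\varrho\big)=O(\Lambda^{1/2}\varrho).
\]
Inserting the weights in $\tn{\cdot}$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}

Start from the zero state and apply the correction $n$ times, where $n$ is fixed. Call the result $\st$. By Lemma \ref{lem:contract}, $\st$ is bounded and $\tn{\st^+-\st}_r\lesssim\Lambda^{-n}$ for every $r$. Define $\bu$ and $\widetilde T$ by \eqref{eq:ansatz}, using $Y$ and the profiles $\kappa\bW_\alpha$. These fields are smooth and periodic in time.

We estimate the residuals of Lemma \ref{lem:exact}. Where $|\tau|\leq c_1\Lambda/2$,
\[
\mathbf r_\alpha=\cL\bW_\alpha-\cN_\alpha=\cL(\bW'_\alpha-\bW'^+_\alpha).
\]
On the rest of $R_\alpha$, every term of $\mathbf r_\alpha$ is $O(e^{-c\Lambda})$ by Lemma \ref{lem:pulse}(a). By \eqref{eq:it3},
\[
\bar{\mathbf r}=\partial_t(Y-Y^+)+\partial_z\sum_\alpha\chi_i^2\big(c_\alpha^2-(c_\alpha^+)^2\big)\Phi^0_\alpha
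+\partial_z\Big[\Big(1-\sum_i\chi_i^2\Big)(\cE-\bJ)\Big].
\]
The last term is supported where $\xi\leq2/\Lambda$. By \eqref{eq:J}, \eqref{eq:e2} and the factor $E$ in $A^2$, its derivatives are bounded by $e^{-\Lambda/3}$ times powers of $Ra$.

Passing from scaled to physical derivatives costs a power of $Ra$ that depends only on their order. Thus the force and the heat source $h$ of Lemma \ref{lem:exact} have $C^r$ norms $O(Ra^{C_r}\Lambda^{-n})$, while $\bu$ and $\widetilde T$ have $C^r$ norms $O(Ra^{C_r})$. The exponents $C_r$ do not depend on $n$.

It remains to remove $h$. Let $T$ be the time-periodic solution of the heat equation in \eqref{eq:B}, with velocity $\bu$ and boundary values \eqref{eq:bc}. It exists because the period map is a contraction in $L^2$. The difference $\widetilde T-T$ vanishes on the plates and solves the same equation with source $h$. The energy inequality gives
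\[
\sup_t\|\widetilde T-T\|_{L^2}\leq\nu^{-1}\sup_t\|h\|_{L^2}.
\]
Apply the interior and boundary estimates for linear parabolic equations on cylinders whose size is a negative power of $Ra$, chosen so that the rescaled coefficients are bounded. After enlarging $C_r$, they give $\|\widetilde T-T\|_{C^r}\lesssim Ra^{C_r}\Lambda^{-n}$.

Then $(\bu,T)$ solves \eqref{eq:B}--\eqref{eq:bc}, with $(\widetilde T-T)\hat k$ added to the force. Since $\Lambda\geq Ra^c$, a large enough $n$ makes this solution $m$-accurate. On the plates $-\partial_z\widetilde T=N$, so $|Nu-N|\leq1$. \qed

\section{Classical transport and buoyancy-driven designs}\label{sec:classical}

In this section $f=0$. The wind is weak, and its only purpose is to tilt the pulses. Theorem \ref{thm:classical} follows from Proposition \ref{prop:real} and the next result.

\begin{prop}\label{prop:classical}
For $f=0$ and $l_x,l_y\geq1$, there is an admissible design with $N\geq2Ra^{1/3-\varepsilon}$.
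\end{prop}

\subsection{The construction}

Take
\[
\delta=\nu^{2/3-\varepsilon},\qquad \Lambda=\nu^{-\varepsilon/40},\qquad G=\frac{D^{\varepsilon-1}}{\int_0^1D^{\varepsilon-1}dz},\qquad \rho=\vartheta=\sqrt G .
\]
Then $N\sim\delta^{\varepsilon-1}=Ra^{1/3-5\varepsilon/6+\varepsilon^2/2}$, which exceeds $2Ra^{1/3-\varepsilon}$.

The shear must have integral zero but never vanish, so we let its direction turn. Fix a smooth function $\Psi$ with $\Psi(\cdot+\frac12)=\Psi+\pi$ that vanishes near $0$. Put
\[
\phi(z)=\Psi\Big(\int_0^z\rho\Big/\int_0^1\rho\Big),\qquad \bs=\Lambda^{-1/2}\rho\,\bn(\phi).
\]
Since $\rho\lesssim d^{-1/2}$, the direction $\bn(\phi)$ equals $\hat j$ within a fixed distance of both plates.

\subsection{Proof of Proposition \ref{prop:classical}}

The symmetry of $\Psi$ gives $\int\bs=0$, so (D1) holds. Condition (D2) follows from \eqref{eq:D}. Both $\rho D^2$ and $\rho^3D^2$ increase with $D$. Hence
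\[
\frac{\nu}{\rho D^2}+\frac{A^2}{\rho^2D^2}\leq\frac{2\nu}{\rho_0\delta^2}\sim\nu^{7\varepsilon/6+\varepsilon^2/2}\leq\Lambda^{-40},
\]
which is (D3).

For (D4), let $(a_1,a_2,a_3)=(\sqrt2/4,-\sqrt2/4,3\sqrt2)$ and take
\[
\theta_l=\phi+a_l\Lambda^{-1/2},\qquad M_l=-\operatorname{sign}a_l,\qquad 2^{3/2}\nu k^2=\rho .
\]
By (D3), $k\gtrsim\Lambda^{20}$. Rounding $\bK$ to the lattice therefore changes $\theta_l$ and $\log k$ by $O(\Lambda^{-20})$. We have $F=0$, $\sigma=\rho$ and $\bs\cdot\be(\theta_l)=(a_l+o(1))\rho/\Lambda$, so the waves are admissible.

Describe a point $\bP$ by the coordinates $(\sqrt2\,\bP\cdot\be(\phi),\ \Lambda^{1/2}\bP\cdot\bn(\phi))$. By \eqref{eq:P}, the flux points have coordinates $(\operatorname{sign}a_l,\ |a_l|/\sqrt2-1)+o(1)$. They approach
\[
(1,-\tfrac34),\qquad(-1,-\tfrac34),\qquad(1,2).
\]
The target is $\bP_*=\rho(\bs-\bs_0)/(N-G)$. Near the plates its coordinates are $(0,-\rho/(\rho+\rho_0))$. Elsewhere they are $o(1)$. Thus $\bP_*$ lies within $o(1)$ of the segment $\{0\}\times[-\frac12,0]$, which is interior to the triangle. The inverse matrix has norm $O(\Lambda^{1/2})$. \qed

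\section{Ultimate transport and wind-driven designs}\label{sec:ultimate}

Theorem \ref{thm:ultimate} follows from Proposition \ref{prop:real} and the next result.

\begin{prop}\label{prop:ultimate}
Under the hypotheses of Theorem \ref{thm:ultimate}, there is an admissible design with $0.35f\leq N\leq0.9f$.
\end{prop}

\subsection{The construction}

Let $a=\varepsilon/100$. Define $h$ by $h\int_0^1d^{a-1}dz=\frac14$, and $\delta$ by $h\delta^{a-1}=f/10$. Put
\[
\rho=H=hD^{a-1},\qquad \vartheta=1 .
\]
Then $1\lesssim H\leq H_0=f/10$ and $\int_0^1H\,dz=\frac14+o(1)$. For a constant $B\in[\frac14,1]$, define
\begin{equation}\label{eq:wind}
F=H-B,\qquad S=2H-B,\qquad \theta=\arcsin\frac Ff,\qquad \bs=S\,\bn(\theta)+\frac H\Lambda\,\be(\theta).
\end{equation}
A wave in the direction $\theta(z)$ has exactly these values of $F$ and $H$. Near the plates $F\approx S/2$. In the middle of the layer $F<S<0$.

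\begin{lem}\label{lem:tune}
One can choose $B=\frac12+o(1)$ and $\Lambda\sim\delta^{-a}$ so that $\int_0^1\bs\,dz=0$.
\end{lem}

\begin{proof}
We need
\[
\int S\sin\theta=\frac1\Lambda\int H\cos\theta,\qquad \int S\cos\theta+\frac1\Lambda\int H\sin\theta=0 .
\]
We have $\int H^2\sim\delta^{2a-1}$ and $\int H^3\sim\delta^{3a-2}$. Since $1-\cos\theta\leq F^2/f^2$, uniformly in $B$,
\[
\int S\sin\theta\sim\delta^a,\qquad \int H\sin\theta=O(\delta^a),\qquad \int H\cos\theta=\tfrac14+o(1),\qquad \int S\cos\theta=\tfrac12-B+o(1).
\]
The first equation defines $\Lambda\sim\delta^{-a}$ as a continuous function of $B$. The second is then solved by the intermediate value theorem.
\end{proof}

Fix these values, and write $\be=\be(\theta(z))$ and $\bn=\bn(\theta(z))$. The temperature profile is chosen so that the ratio of the required fluxes is the one that waves in this direction produce:
\begin{equation}\label{eq:G}
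\Gamma=\bs_0\cdot\bn-F,\qquad N=\Big(\int_0^1\frac H\Gamma\,dz\Big)^{-1},\qquad G=\frac{NH}{\Gamma}.
\end{equation}
In the sublayers $\Gamma=H_0$, so indeed $G_0=N$.

\subsection{Admissibility}

Put $Z=H_0-H\sim f(E\wedge1)$.

\begin{lem}\label{lem:fluxes}
Where $\xi>0$, we have $1.9Z\leq\Gamma-H\leq2.1Z$ and
\begin{equation}\label{eq:target}
J_3=\frac{\nu G(\Gamma-H)}{H},\qquad \bP_*=\frac HG(b\,\be-\bn)\quad\text{with }0.09\leq b\leq0.12 .
\end{equation}
Moreover $0.35f\leq N\leq0.9f$, $G\sim H$, and $\sigma_*^2:=G+FH$ satisfies $H^2\leq\sigma_*^2\lesssim H^2$.
\end{lem}

\begin{proof}
Let $\psi=\theta_0-\theta$. Since $\sin\theta_0-\sin\theta=Z/f\leq0.1$ and $\cos\theta\geq0.99$, we have $Z/f\leq\psi\leq Z/(0.99f)$. Also $S_0=(\frac15+o(1))f$ and $S_0-S=2Z$. By \eqref{eq:wind},
\begin{align*}
(\bs_0-\bs)\cdot\bn=\Gamma-H&=2Z-S_0(1-\cos\psi)+\Lambda^{-1}H_0\sin\psi,\\
(\bs-\bs_0)\cdot\be&=S_0\sin\psi+\Lambda^{-1}(H-H_0\cos\psi).
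\end{align*}
The terms containing $\Lambda^{-1}$ are $O(Z/\Lambda)$, and $S_0(1-\cos\psi)\leq0.011Z$. So the first line lies in $[1.9Z,2.1Z]$ and the second lies in $[0.19Z,0.21Z]$. Since $N-G=G(\Gamma-H)/H$, this gives \eqref{eq:target}, with $b$ the ratio of the second line to the first.

It also gives $H_0\leq\Gamma\leq2.1H_0$. Hence $(0.4-o(1))f\leq N\leq(0.84+o(1))f$ and $1.8\leq G/H\leq9$. Finally $\sigma_*^2=H(H+G/H-B)$, which lies between $H^2$ and $H(H+9)$.
\end{proof}

\begin{lem}\label{lem:D123}
The design satisfies (D1)--(D3).
\end{lem}

\begin{proof}
Condition (D1) follows from Lemma \ref{lem:tune} and \eqref{eq:G}. The functions $\theta$, $\Gamma/f$, $\bs/f$ and $G/f$ are smooth functions of $H/f$ with bounded derivatives, and $|\bs|+G\lesssim H$. So (D2) follows from \eqref{eq:D} and Lemma \ref{lem:fluxes}.

Both $HD$ and $HD^2$ increase with $D$, and $A^2\lesssim\nu H_0$. Since $f\leq\nu^{-1+2\varepsilon}$,
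\begin{equation}\label{eq:Re}
\frac{\nu}{HD^2}+\frac{A^2}{H^2D^2}\lesssim\frac{\nu}{H_0\delta^2}\sim\nu f^{\frac{1+a}{1-a}}\leq\nu^{2\varepsilon-3a}\leq\nu^\varepsilon .
\end{equation}
On the other hand $\Lambda\sim f^{a/(1-a)}$, so $Ra^{\varepsilon a}\lesssim\Lambda\lesssim\nu^{-2a}$. As $80a<\varepsilon$, condition (D3) holds.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ultimate}}

It remains to verify (D4). Fix a height with $\xi\geq1/\Lambda$. Let
\[
(a_1,a_2,a_3)=(\tfrac12,\tfrac32,1),\qquad (\psi_1,\psi_2,\psi_3)=(1,1,-1)\,\Lambda^{-2}H/f .
\]
The $l$th wave has direction $\theta+\psi_l$. Its tilt $M_l<0$ and wavenumber $k_l$ are defined by
\[
\frac{|M_l|}{\sqrt{1+M_l^2}}=\frac{a_lbH}{\sigma_*},\qquad \nu k_l^2(1+M_l^2)^{3/2}=\sigma_* .
\]
By Lemma \ref{lem:fluxes}, the right side of the first equation is bounded below and is at most $0.18$. So $|M_l|\sim1$.

Round each wavevector to the lattice. We have $k_l\gtrsim\Lambda^{20}$, $k_l\gtrsim\nu^{-1/2}$ and $l_y\geq\nu^{-1/2}$. Also $\nu f\lesssim\Lambda^{-40}$, by \eqref{eq:Re} and $H_0\delta\lesssim1$. The rounding therefore changes $\log k_l$ by $O(\Lambda^{-20})$, and it changes the angle by
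\[
O\Big(\frac{|\sin(\theta+\psi_l)|}{k_ll_x}+\frac1{k_ll_y}\Big)=O\Big(\Lambda^{-20}\frac Hf\Big).
\]
This is the only use of the lower bound on $l_y$. We keep the name $\psi_l$ for the rounded offsets.

For the $l$th wave,
\begin{align*}
\bs\cdot\be(\theta+\psi_l)&=S\sin\psi_l+\Lambda^{-1}H\cos\psi_l=(1+o(1))H/\Lambda,\\
H_l&=H\cos\psi_l-(f\cos\theta+H/\Lambda)\sin\psi_l=H+O(\Lambda^{-2}H),\\
F_l&=f\sin(\theta+\psi_l)=F+O(\Lambda^{-2}H).
\end{align*}
Hence $\sigma_l=\sigma_*(1+O(\Lambda^{-2}))$, and the three waves are admissible. Their flux points are
\[
\bP_l=\beta_l\,\be(\theta+\psi_l)-\frac{H_l}{G}\,\bn(\theta+\psi_l),\qquad \beta_l=\frac{a_lbH}{G}+O(\Lambda^{-1/2}).
\]
Comparing with \eqref{eq:target},
\begin{align*}
(\bP_l-\bP_*)\cdot\be&=(a_l-1)\frac{bH}{G}+O(\Lambda^{-1/2}),\\
(\bP_l-\bP_*)\cdot\bn&=\sin\psi_l\Big(\beta_l+\frac{(f\cos\theta+H/\Lambda)\cos\psi_l}{G}\Big)+\frac HG\sin^2\psi_l .
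\end{align*}
The large bracket is positive and comparable to $f/H$. The second line therefore has the sign of $\psi_l$ and size comparable to $\Lambda^{-2}$.

Move $\bP_*$ to the origin and stretch the $\bn$-coordinate by $\Lambda^2$. Up to $o(1)$, the three vertices become
\[
(-b',o_1),\qquad(b',o_2),\qquad(0,-o_3),\qquad\text{where } b'=\frac{bH}{2G}\sim1\text{ and }o_1,o_2,o_3\sim1 .
\]
This triangle is bounded and contains a disc of radius comparable to one about the origin. So the barycentric coordinates of $\bP_*$ are bounded below, and the inverse matrix has norm $O(\Lambda^2)$. This is (D4). \qed

\section{Implications for bounds on turbulent heat transport}\label{sec:impl}

We return to ordinary convection, with $f=0$ and $\bg=0$. The auxiliary functional method \cite{CGHP} seeks a functional $\mathcal V(\bu,T)$ and a number $\mathcal U$ such that
\begin{equation}\label{eq:aux}
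1+\nu^{-1}\fint wT\,d\mathbf x+\dot{\mathcal V}\leq\mathcal U
\end{equation}
for all smooth divergence-free $\bu$ and smooth $0\leq T\leq1$ that satisfy \eqref{eq:bc}. Here $\dot{\mathcal V}$ is the derivative of $\mathcal V$ along the unforced, non-rotating equations. Averaging \eqref{eq:aux} in time gives $Nu\leq\mathcal U$. It is asked in \cite[Section 6]{DT} whether some choice of $\mathcal V$ improves the exponent $1/2$.

Let $\mathbb P$ be the Leray projection. Call a continuously differentiable $\mathcal V$ \emph{insensitive to rotation} if its derivative in the velocity direction $\mathbb P(\hat j\times\bu)$ vanishes identically. This holds whenever $\mathcal V$ depends on the velocity only through its horizontal mean profile and the kinetic energies of its horizontal Fourier modes. Indeed, $\mathbb P(\hat j\times\cdot)$ annihilates the mean profile and acts skew-adjointly on each mode. The dependence on these quantities, and on $T$, may be nonlinear and nonlocal.

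\begin{cor}
Let $l_x=1$ and $l_y=Ra^{1/4}$, and fix $r\in\mathbb N$ and $\varepsilon>0$. Suppose that $\mathcal V$, which may depend on $Ra$, is insensitive to rotation. Suppose also that its derivative in any velocity direction $\mathbf v$ is at most
\[
\big(Ra+\|\bu\|_{C^r}+\|T\|_{C^r}\big)^r\,\|\mathbf v\|_{C^r}
\]
in absolute value. If \eqref{eq:aux} holds and $Ra\geq Ra_0(\varepsilon,r)$, then $\mathcal U\geq Ra^{1/2-\varepsilon}$.
\end{cor}

\begin{proof}
We may assume $\varepsilon<1/4$. Apply Theorem \ref{thm:ultimate} with $\varepsilon/2$ in place of $\varepsilon$, with $f=Ra^{1/2-\varepsilon/2}$, and with $m$ large. The resulting periodic solution has $0\leq T\leq1$ by the maximum principle. Along it, the time derivative of $\mathcal V$ equals $\dot{\mathcal V}$ plus the derivatives in the directions $-f\,\mathbb P(\hat j\times\bu)$ and $\mathbb P\bg$.

The first of these vanishes. The second is at most one if $m$ is large enough, because the exponents in Proposition \ref{prop:real} do not depend on $m$, and because $\|\mathbb P\bg\|_{C^r}$ is at most a fixed power of $Ra$ times $\|\bg\|_{C^{r+2}}$. Averaging \eqref{eq:aux} over a period gives $\mathcal U\geq f/3-1$.
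\end{proof}

The designs of \cite{DT} show that the heat equation and the mean energy balance cannot lower the exponent $1/2$. The corollary shows that it does not help to add the mean momentum balance at every height and the energy balance of every horizontal wavenumber. A better exponent, valid in wide layers, would have to use the absence of rotation or be destroyed by forces smaller than every power of $Ra^{-1}$.

Two questions remain: whether the force can be removed, and whether a non-rotating flow can generate for itself the coupling $F(S-F)$ that rotation supplies in \eqref{eq:sigma}.

\end{document}
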